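\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1.25in]{geometry}

\title[Bertini theorems with minimal base changes]{Bertini theorems with minimal base changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
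\numberwithin{equation}{thm}

\begin{document}

\begin{abstract}
By a theorem of Tanaka, an $n$-dimensional base point free linear system over a noetherian ring has a member which inherits the singularities of the ambient scheme, once $n$ variables are adjoined to the base ring. We replace $n$ by the relative dimension $d$ of the image when $d\geq 3$, and by $d+2$ when one hyperplane has to serve all schemes at once. Both numbers are optimal. In any dimension, one variable suffices for reducedness and two suffice for normality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\varphi:X\to\P^n$ be a morphism from a smooth variety over an algebraically closed field. In characteristic zero, the inverse image of a general hyperplane is smooth. In positive characteristic, the Frobenius morphism shows that every such inverse image can be non-reduced. For finer classes of singularities, such as $F$-rational ones, the Bertini theorem fails even for closed immersions \cite{PS26}.

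Tanaka \cite{Tan24} showed that these difficulties disappear after a base change. For a noetherian ring $R$, let
\[
R(r):=R(t_1,\dots,t_r)
\]
be the localisation of $R[t_1,\dots,t_r]$ at the polynomials whose coefficients generate the unit ideal. Given an $R$-scheme $X$ of finite type, an $R$-morphism $\varphi:X\to\P^n_R$, and a hyperplane $H\subset\P^n_{R(r)}$, we write $X_H$ for the scheme-theoretic inverse image of $H$ in $X\times_RR(r)$. Consider the following conditions on a property (P) of noetherian schemes.
\begin{enumerate}
\item[(I)] A scheme covered by open subschemes $U_i$ is (P) exactly when all the $U_i$ are (P).
\item[(II)] (P) passes from $\Spec A$ to $\Spec A[t]$.
\item[(III)] (P) passes from $\Spec A$ to $\Spec S^{-1}A$ for every multiplicative subset $S$.
\item[(IV)] (P) passes from the target to the source of an \'etale morphism.
\end{enumerate}
The main theorem of \cite{Tan24} states that, for the generic hyperplane $H\subset\P^n_{R(n)}$, the scheme $X_H$ inherits from $X$ every property satisfying (I)--(III). This base change uses one variable for each dimension of the linear system, however small $X$ may be.

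The aim of this paper is to find the number of variables that is really needed. It is governed by
\[
d(\varphi):=\max_{\m}\ \dim\bigl(\overline{\varphi(X)}\times_RR/\m\bigr),
\]
where $\m$ runs over the maximal ideals of $R$. We always have $d(\varphi)\leq\min\{n,\dim X\}$ (Lemma \ref{l-d}). If $X$ is proper over $R$, then $d(\varphi)$ is at most the largest dimension of a fibre of $X\to\Spec R$. The hyperplanes in our main theorem are explicit and are defined over $\Z(r)$.

\begin{thm}[Theorem \ref{t-main}]\label{intro-main}
Fix $n\geq1$ and $r\geq3$. There is a sequence $H_1,H_2,\dots$ of hyperplanes of $\P^n_{\Z(r)}$ with the following property.

Let $R$ be a noetherian ring, $X$ an $R$-scheme of finite type, and $\varphi:X\to\P^n_R$ an $R$-morphism. Then every $X_{H_D}$ is an effective Cartier divisor on $X\times_RR(r)$. Moreover, there is an integer $D_0$ such that the following hold whenever (P) satisfies (I)--(III) and $X$ is (P).
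\begin{enumerate}
\item If $d(\varphi)\leq r$, then $X_{H_D}$ is (P) for all $D\geq D_0$.
\item If $d(\varphi)\leq r-2$, then $X_{H_D}$ is (P) for all $D\geq1$.
\item Whatever $d(\varphi)$ is, for $D\geq D_0$ the scheme $X_{H_D}$ is (P) on an open subset that contains all its points of depth less than $r$.
\end{enumerate}
\end{thm}

In (2), as in Tanaka's theorem, the hyperplane does not depend on $X$ or $\varphi$. The usual local properties, such as being regular, normal or reduced, also satisfy (IV). For these we can do slightly better.

\begin{thm}[Theorem \ref{t-etale}]\label{intro-etale}
For properties satisfying (I)--(IV), Theorem \ref{intro-main} holds for every $r\geq1$, with another sequence of hyperplanes and with $d(\varphi)\leq r-1$ in (2).
\end{thm}

\begin{cor}[Corollary \ref{c-normal}]\label{intro-normal}
If $X$ is reduced (resp.\ normal, resp.\ $R_m$), then so is $X_H$ for some hyperplane $H$ over $R(1)$ (resp.\ $R(2)$, resp.\ $R(m+1)$), whatever $n$ and $\dim X$ are.
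\end{cor}

For properties satisfying (I)--(IV), no further variables are needed in order to cut by several hyperplanes (Theorem \ref{t-several}).

Over a field $k$, a dense set of good hyperplanes is constructed in \cite[Theorem 1.4]{Tan24} after adjoining $n+1$ variables. Our hyperplanes are dense as well, and over a field we can also treat the small values of $d(\varphi)$ completely.

\begin{thm}[Theorem \ref{t-dense}, Theorem \ref{t-field}, Proposition \ref{p-finite}]\label{intro-field}
Let $R=k$ be a field and set $d:=d(\varphi)$.
\begin{enumerate}
\item Every infinite subsequence of the hyperplanes in Theorem \ref{intro-main} or Theorem \ref{intro-etale} is Zariski dense in the dual projective space over $k(r)$.
\item Unless $k$ is finite and $d\leq1$, there is a hyperplane $H$ over $k(d)$ such that $X_H$ inherits every property satisfying (I)--(III). In the excluded cases there is one over $k(d+1)$. For every finite field, the assertion over $k(d)$ is false when $d=1$.
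\end{enumerate}
\end{thm}

Finally, we prove that the bounds cannot be lowered.

\begin{thm}[Section \ref{s-optimal}]\label{intro-optimal}
Fix $d\geq1$.
\begin{enumerate}
\item In positive, mixed, and zero characteristic, there are examples with $d(\varphi)=d$ in which $X$ is (P) but $X_H$ is not (P) for any hyperplane $H$ over $R(r)$ with $r<d$. In the first two cases (P) is regularity. The numbers in Corollary \ref{intro-normal} are optimal too.
\item Let $k$ be any field. If a hyperplane $H\subset\P^n_{k(r)}$ preserves regularity for all $\varphi$ with $d(\varphi)\leq d$, then $r\geq\min\{n,d+1\}$.
\item If $n\gg d$ and a hyperplane $H\subset\P^n_{\C(r)}$ preserves every property satisfying (I)--(III) for all $\varphi$ with $d(\varphi)\leq d$, then $r\geq d+2$.
\end{enumerate}
\end{thm}

Hence the least number of variables that suffices for all noetherian rings and all $\varphi$ with $d(\varphi)\leq d$, where $1\leq d\leq n$, is as follows. (The value $n$ in the second row is attained by Tanaka's hyperplane.)
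\[
\begin{array}{|c|c|c|}\hline
 & \text{(I)--(IV)} & \text{(I)--(III)}\\ \hline
H\text{ may depend on }X & d & d\quad(d\geq3)\\ \hline
H\text{ independent of }X & \min\{n,d+1\} & d+2\quad(n\gg d)\\ \hline
\end{array}
\]

\begin{rem}
For $d=1$ and $n\geq 2$, the upper right entry is $2$ (Proposition \ref{p-small}, Proposition \ref{p-finite}). For $d=2$ it is $2$ or $3$, and we do not know which. By the results above, the undecided situation requires both a base ring that is not a field and a property that fails (IV).
\end{rem}

\begin{rem}
Over an infinite field, the existence of a good hyperplane over $k(d)$ is an easy consequence of \cite[Theorem 1.1]{Tan24}: project linearly to $\P^d$. Such a projection need not exist over a finite field or a general ring, and it gives nothing towards parts (2) and (3) of Theorem \ref{intro-main}. The Bertini theorems over finite fields in \cite{Poo04, GK19} go in a different direction. They keep the base field, but concern immersions and hypersurfaces of large degree. For $\Q$-divisors, the base change can sometimes be avoided when log resolutions exist; see \cite{Lee26}.
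\end{rem}

\medskip

\textbf{Outline of the paper and of the proofs:}
Section \ref{s-prelim} fixes notation. A hyperplane $H$ over $R(r)$ is given by a linear form $F(t,x)$, and $X_H$ is a localisation of the hypersurface $\cX_F=\{F=0\}\subset X\times\A^r$. As in \cite{CGM86, Tan24}, we study the projection $\cX_F\to X$. It is smooth away from the linear subspace
\[
B=\{F=\partial F/\partial t_1=\dots=\partial F/\partial t_r=0\}.
\]
Since $B$ is defined by $r+1$ equations, one expects it to miss $X$ when $d(\varphi)\leq r$.

In Section \ref{s-generic}, we realise this expectation over all residue fields simultaneously. We construct a linear form $G(t)$ over $\Z[t]$ whose coefficients and their derivatives satisfy no relation of degree at most $D$ in any characteristic. This is a variant of the Kronecker substitution.

In Section \ref{s-main}, we prove Theorem \ref{intro-etale} with $F=G(t_1)+\dots+G(t_r)$. For Theorem \ref{intro-main}, smoothness is not enough: $\cX_F$ has to be Zariski locally an affine space over $X$. We take
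\[
F=t_rG(t_1)+G(t_2)+\dots+G(t_{r-1})
\]
and prove that this hypersurface has the required structure wherever it is smooth over $X$. The argument adapts Gromov's proof that blowing up a smooth centre preserves uniform rationality (\cite[3.5.E]{Gro89}, \cite[Proposition 2.6]{BB14}) to a relative situation in which the centre is singular.

Section \ref{s-field} treats fields, where the case $d=2$ over a finite field needs a separate argument with valuations. Section \ref{s-optimal} contains the lower bounds.

\section{Preliminaries}\label{s-prelim}

\subsection{Notation}\label{ss-notation}

\begin{enumerate}
\item The letter $k$ denotes a field and $R$ a noetherian ring. The residue field of a point $x$ is $\kappa(x)$. We write $\P^n_R=\operatorname{Proj}R[x_0,\dots,x_n]$ with $n\geq1$.
\item The ring $R(r)$ goes back to Nagata \cite[\S6]{Nag62}; we set $R(0):=R$. It is noetherian and faithfully flat over $R$, and it is functorial in $R$. We have $R(r)/IR(r)=(R/I)(r)$ for every ideal $I$, and the maximal ideals of $R(r)$ are the ideals $\m R(r)$ with $\m\subset R$ maximal \cite[Subsection 3.1]{Tan24}. In particular, every non-empty closed subset of $\P^n_{R(r)}$ meets $\P^n_{(R/\m)(r)}$ for some $\m$.
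\item Throughout, $X$ is a non-empty $R$-scheme of finite type, $\varphi:X\to\P^n_R$ is an $R$-morphism, and $Y\subset\P^n_R$ is its scheme-theoretic image. For an $R$-algebra $S$, we set $X_S:=X\times_RS$. For a closed subscheme $B$ of $\P^n_{R(r)}$ or $\P^n_{\Z(r)}$, we denote by $X_B$ its inverse image in $X_{R(r)}$.
\item A \emph{hyperplane} is the zero scheme of a linear form whose coefficients generate the unit ideal. A hyperplane $H$ over $R(r)$ is defined by some $F=\sum a_ix_i$ with $a_i\in R[t_1,\dots,t_r]$. We set
\[
\cX_F:=\{F=0\}\subset X\times_R\A^r_R,\qquad\text{so that}\qquad X_H=\cX_F\times_{R[t_1,\dots,t_r]}R(r).
\]
We regard $X_H$ as a subset of $\cX_F$; the local rings agree. For a point $x$ of $X$ or $\P^n$, the equation of the fibre over $x$ is $F_x\in\kappa(x)[t_1,\dots,t_r]$, defined up to a scalar.
\item We write $\depth_zZ:=\depth\MO_{Z,z}$. For a flat local homomorphism of noetherian local rings, the depth of the target is the depth of the source plus that of the closed fibre \cite[Theorem 23.3]{Mat89}. For a prime ideal $\p$ of a noetherian local ring $A$, Ischebeck's lemma \cite[Theorem 17.1]{Mat89} gives
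\[
\depth A\leq\depth A_\p+\dim A/\p .
\]
\end{enumerate}

\begin{lem}\label{l-d}
It holds that $d(\varphi)\leq\min\{n,\dim X\}$.
\end{lem}

\begin{proof}
Let $Y'$ be a reduced irreducible component of $Y$, and let $e\geq0$ be the dimension of its fibre over a maximal ideal $\m$. Clearly $e\leq n$. Some reduced component of $X$ is faithfully flat over a non-empty open subset $U$ of $Y'$, so $\dim X\geq\dim U$. It remains to show $\dim U\geq e$.

This is clear if $Y'$ equals its fibre. Otherwise some local ring $A$ of $Y'$ contains a chain of primes $0=\p_0\subsetneq\dots\subsetneq\p_{e+1}$. Choose $0\neq f\in A$ such that $\Spec A_f$ maps into $U$. Suppose that $f\notin\p_{i-1}$ with $1\leq i\leq e$. The local domain $(A/\p_{i-1})_{\p_{i+1}}$ has dimension at least two, hence infinitely many primes of height one, and only finitely many of them contain $f$. So we may change $\p_i$ to arrange $f\notin\p_i$. By induction $f\notin\p_e$, and hence $\dim U\geq e$.
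\end{proof}

\subsection{Plain morphisms}

The following term is borrowed from \cite{BHSV08}.

\begin{dfn}
A morphism $V\to S$ of finite type between noetherian schemes is \emph{plain at} $\xi\in V$ if an open neighbourhood of $\xi$ is $S$-isomorphic to an open subscheme of $\A^m_S$ for some $m\geq0$.
\end{dfn}

Equivalently, $\MO_{V,\xi}$ is a localisation of a polynomial ring over $\MO_{S,s}$, where $s$ is the image of $\xi$. The plain locus is open, and plainness is stable under composition and base change.

\begin{lem}\label{l-transfer}
Let $U\subset\cX_F$ be an open subscheme that is plain (resp.\ smooth) over $X$. Let (P) satisfy (I)--(III) (resp.\ (I)--(IV)). If $X$ is (P), then so is the open subscheme $U\cap X_H$ of $X_H$.
\end{lem}

\begin{proof}
By (I) and (II), every open subscheme of $\A^m_X$ is (P). A smooth $X$-scheme is locally \'etale over some $\A^m_X$. Hence $U$ is (P) in both cases. The scheme $U\cap X_H$ is covered by localisations of affine open subschemes of $U$, so it is (P) by (I) and (III).
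\end{proof}

\section{Linear forms without relations of small degree}\label{s-generic}

\subsection{Construction}

\begin{dfn}
Let $D\geq1$. A finite family $(a_1,\dots,a_m)$ in $k[t_1,\dots,t_r]$ is \emph{$D$-independent} if $\Phi(a_1,\dots,a_m)\neq0$ for every non-zero polynomial $\Phi$ over $k$ of degree at most $D$. A family in $\Z[t_1,\dots,t_r]$ is \emph{$D$-independent} if its image is so over every field. Linear forms $\ell_1,\dots,\ell_m$ over $\Z[t_1,\dots,t_r]$ are \emph{$D$-generic} if their $m(n+1)$ coefficients form a $D$-independent family.
\end{dfn}

\begin{rem}\label{r-indep}
A family is $D$-independent over $k$ if and only if its monomials of degree at most $D$ are linearly independent. Hence the union of two $D$-independent families in disjoint sets of variables is $D$-independent. The image of a $D$-independent family under a surjective $k$-linear map $k^m\to k^{m'}$ is also $D$-independent, because substitution by such a map is injective and preserves degrees.
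\end{rem}

For a polynomial $g$ in $t$, we set $\dot g:=t\,dg/dt$.

\begin{lem}\label{l-trinomial}
For all $m,D\geq1$, there are $g_1,\dots,g_m\in\Z[t]$ such that the family $(t,g_1,\dots,g_m,\dot g_1,\dots,\dot g_m)$ is $D$-independent.
\end{lem}

\begin{proof}
Choose integers $1=e_0<e_1<\dots<e_{3m}$ successively, in such a way that $e_j>De_{j-1}$ and that $e_{3i}-e_{3i-2}$ is coprime to $e_{3i-1}-e_{3i-2}$. Consider two distinct monomials of degree at most $D$ in $t^{e_0},\dots,t^{e_{3m}}$, and let $j$ be the largest index at which they differ. Their degrees in $t$ differ by at least $e_j-De_{j-1}>0$, where $e_{-1}:=0$. Hence $(t^{e_0},\dots,t^{e_{3m}})$ is $D$-independent. Set
\[
g_i:=t^{e_{3i-2}}+t^{e_{3i-1}}+t^{e_{3i}}.
\]
Then $(g_i,\dot g_i)$ is obtained from these three powers of $t$ by the matrix
\[
\begin{pmatrix}1&1&1\\ e_{3i-2}&e_{3i-1}&e_{3i}\end{pmatrix},
\]
which has rank two over every field. We conclude by Remark \ref{r-indep}.
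\end{proof}

\begin{nota}\label{n-G}
For each $D\geq1$, we fix $n+1$ polynomials $g_0,\dots,g_n$ as in Lemma \ref{l-trinomial} and set
\[
G(t):=\sum_{i=0}^ng_i(t)x_i,\qquad\dot G(t):=\sum_{i=0}^n\dot g_i(t)x_i.
\]
The dependence on $D$ is suppressed. The following facts are immediate.
\begin{enumerate}
\item The forms $G(t_1),\dot G(t_1),\dots,G(t_r),\dot G(t_r)$ are $D$-generic.
\item For every point $x\in\P^n_\Z$, the polynomials $G_x,\dot G_x\in\kappa(x)[t]$ are non-zero. In particular, $G_x$ is not constant.
\end{enumerate}
\end{nota}

\subsection{Avoidance}

\begin{prop}\label{p-avoid}
Let $Y\subset\P^n_R$ be a closed subscheme. Let $\Gamma\subset\A^m_\Z$ be a closed subscheme defined by homogeneous polynomials, all of whose fibres over $\Spec\Z$ have codimension at least $c$. Then there is an integer $D_0$ with the following property.

Let $\ell_1,\dots,\ell_m$ be $D_0$-generic linear forms over $\Z[t_1,\dots,t_r]$, and let $\kappa=R/\m$ be a residue field with $\dim Y_\kappa<c$. Then $(\ell_1(y),\dots,\ell_m(y))\notin\Gamma$ for every $y\in Y_{\kappa(r)}$. If $\dim Y_{R/\m}<c$ for all maximal ideals $\m$, then the same holds for every $y\in Y_{R(r)}$.
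\end{prop}

\begin{proof}
Let $T:=\A_R^{m(n+1)}$ be the space of $m$-tuples of linear forms, and set
\[
I:=\{(y,\ell)\in Y\times_RT\mid\ell(y)\in\Gamma\}.
\]
The image of $I$ in $T$ is closed. It is the zero set of finitely many polynomials $\Phi_j$ over $R$; let $D_0\geq 1$ bound their degrees. For fixed $y$, the map $\ell\mapsto\ell(y)$ is linear and surjective. Hence
\[
\dim I_\kappa\leq\dim Y_\kappa+m(n+1)-c<\dim T_\kappa .
\]
Therefore some $\Phi_j$ is non-zero modulo $\m$. It does not vanish at the $\kappa(r)$-point of $T$ given by $\ell_1,\dots,\ell_m$, which proves the first claim. The second follows from Subsection \ref{ss-notation}(2).
\end{proof}

\subsection{Depth along the common zero locus}

The next result says that sufficiently generic forms are a regular sequence on $X_{R(r)}$. No catenarity or excellence is needed.

\begin{prop}\label{p-depth}
Fix $c,r\geq1$. There is an integer $D_0$ such that, for all $D_0$-generic linear forms $\ell_1,\dots,\ell_c$ over $\Z[t_1,\dots,t_r]$, every point $z\in X_{R(r)}$ at which $\ell_1,\dots,\ell_c$ vanish satisfies $\depth_zX_{R(r)}\geq c$.
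\end{prop}

\begin{proof}
Set $S:=R(r)$. Call a $\P^n_R$-scheme of finite type \emph{good} if the assertion holds for it. Goodness passes to open subschemes and can be checked on a finite open cover. The coordinate ring of an affine open subscheme has a finite filtration with quotients of the form $A/\p$. The filtration survives the flat base change to $S$, and the depth of an extension is at least the minimum of the depths of its two ends. Thus a scheme is good if all its integral closed subschemes are. By noetherian induction, we may assume in each of the following steps that the scheme is integral and that its proper closed subschemes are good.

\setcounter{step}{0}
\begin{step}
Every closed subscheme $Y\subset\P^n_R$ is good.
\end{step}

After replacing $R$ by a quotient, we may assume that $R$ is a domain and $Y$ dominates $\Spec R$. Let $e$ be the dimension of the generic fibre. Choose $0\neq f\in R$ such that the fibres over $\Spec R_f$ have dimension at most $e$. By Noether normalisation and generic flatness, a dense open subset of $Y$ is quasi-finite and flat over $\A^e_R$. Hence there is a homogeneous polynomial $g\in fR[x_0,\dots,x_n]$ of positive degree, not vanishing on $Y$, such that $Y\setminus\{g=0\}$ is flat over $R$ with Cohen--Macaulay fibres of pure dimension $e$. The effective Cartier divisor $Y':=Y\cap\{g=0\}$ is good. Choose $D_0$ that works for $Y'$, and also in Proposition \ref{p-avoid} for $Y$ and $\Gamma=\{0\}\subset\A^c_\Z$.

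Let $z\in Y_S$ be a common zero of the $\ell_i$, and let $V$ be its closure with the reduced structure. Suppose first that $V$ meets $Y'_S$, and let $z_1$ be a generic point of the intersection. Then $\dim\MO_{V,z_1}\leq1$, and the $\ell_i$ vanish at $z_1$. Subsection \ref{ss-notation}(5) yields
\[
\depth_zY_S\geq\depth_{z_1}Y_S-1=\depth_{z_1}Y'_S\geq c.
\]

Suppose next that $V$ misses $Y'_S$. Then $V$ is both projective and affine over $S$, hence finite. So $z$ is a closed point of its fibre, and flatness gives $\depth_zY_S\geq e$. On the other hand, $V$ meets the fibre over some maximal ideal $\m S$. We have $f\notin\m$, because $g$ has no zero on $V$. Proposition \ref{p-avoid} now gives $e\geq\dim Y_{R/\m}\geq c$.

\begin{step}
Every $X$ is good.
\end{step}

We may assume that $\varphi(X)\subset\{x_0\neq0\}$. By generic flatness, there is a non-zero regular function $g$ on $Y\cap\{x_0\neq0\}$ such that $X\setminus\{g=0\}\to Y$ is flat. The effective Cartier divisor $X':=X\cap\{g=0\}$ is good, and so is $Y$ by Step 1. If $z\in X'_S$, then $\depth_zX_S=\depth_zX'_S+1>c$. Otherwise $\depth_zX_S\geq\depth_{\varphi(z)}Y_S\geq c$.
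\end{proof}

\section{Bertini theorems over noetherian rings}\label{s-main}

\subsection{Two families of hyperplanes}

\begin{dfn}\label{d-hyperplanes}
For $D\geq1$, let $H'_D$ and $H_D$ be the hyperplanes of $\P^n_{\Z(r)}$ defined respectively by
\begin{align*}
F'_D&:=G(t_1)+G(t_2)+\dots+G(t_r)&&(r\geq1),\\
F_D&:=t_rG(t_1)+G(t_2)+\dots+G(t_{r-1})&&(r\geq3).
\end{align*}
\end{dfn}

\begin{prop}\label{p-smooth}
Let $(F,H,\varepsilon)$ be $(F'_D,H'_D,1)$ or $(F_D,H_D,2)$. Let $B\subset\P^n_{\Z(r)}$ be defined by $F$ and its partial derivatives with respect to $t_1,\dots,t_r$. Then $X_H$ is an effective Cartier divisor on $X_{R(r)}$, and $\cX_F\to X$ is smooth at every point of $X_H\setminus X_B$. Moreover, there is an integer $D_0$ such that the following hold.
\begin{enumerate}
\item If $d(\varphi)\leq r$ and $D\geq D_0$, then $X_B=\emptyset$.
\item If $d(\varphi)\leq r-\varepsilon$, then $X_B=\emptyset$ for every $D$.
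\item If $D\geq D_0$, then $\depth_zX_H\geq r$ for every $z\in X_B$.
\end{enumerate}
\end{prop}

\begin{proof}
By Notation \ref{n-G}(2), we have $F_x\neq0$ for every $x\in X$. Hence $\cX_F$ is an effective Cartier divisor on $X\times_R\A^r_R$ that is flat over $X$ \cite[Theorem 22.5]{Mat89}. The claim on smoothness is the Jacobian criterion.

The $t_j$ are units of $\Z(r)$. Therefore $B$ is defined, in the two cases, by the following $r+1$ linear forms:
\begin{align*}
&\textstyle\sum_{j=1}^rG(t_j),\quad\dot G(t_1),\ \dots,\ \dot G(t_r);\\
&G(t_1),\quad\textstyle\sum_{j=2}^{r-1}G(t_j),\quad\dot G(t_1),\ \dots,\ \dot G(t_{r-1}).
\end{align*}
Both lists are $D$-generic by Notation \ref{n-G}(1) and Remark \ref{r-indep}. So (1) follows from Proposition \ref{p-avoid} with $\Gamma=\{0\}$ and $c=r+1$. Likewise (3) follows from Proposition \ref{p-depth}, since $\depth_zX_H=\depth_zX_{R(r)}-1$.

To prove (2), suppose that $X_B\neq\emptyset$. Then $B$ meets $Y_{\kappa(r)}$ for some residue field $\kappa=R/\m$. Take a point of the intersection, and let $y\in Y_\kappa$ be its image. In the residue field of this point, the elements $t_1,\dots,t_{r+1-\varepsilon}$ are algebraically independent over $\kappa$. They are also roots of the non-zero polynomial $\dot G_y\in\kappa(y)[t]$. Hence $d(\varphi)\geq\operatorname{tr.deg}_\kappa\kappa(y)\geq r+1-\varepsilon$.
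\end{proof}

\subsection{Properties which ascend along \'etale morphisms}

\begin{thm}\label{t-etale}
Let $r\geq1$ and let $D_0$ be as in Proposition \ref{p-smooth}. Assume that (P) satisfies (I)--(IV) and that $X$ is (P).
\begin{enumerate}
\item If $d(\varphi)\leq r$, then $X_{H'_D}$ is (P) for all $D\geq D_0$.
\item If $d(\varphi)\leq r-1$, then $X_{H'_D}$ is (P) for all $D\geq1$.
\item For $D\geq D_0$, the scheme $X_{H'_D}$ is (P) on an open subset that contains all its points of depth less than $r$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Lemma \ref{l-transfer} to the smooth locus of $\cX_{F'_D}\to X$, and use Proposition \ref{p-smooth}.
\end{proof}

\begin{cor}\label{c-normal}
Let $X$ be reduced (resp.\ normal, resp.\ $R_m$) and let $r=1$ (resp.\ $r=2$, resp.\ $r=m+1$). Then $X_{H'_D}$ is reduced (resp.\ normal, resp.\ $R_m$) for all $D\gg0$.
\end{cor}

\begin{proof}
The three properties satisfy (I)--(IV) \cite[Theorem 23.9 and its Corollary]{Mat89}. By Serre's criteria, a noetherian scheme is reduced (resp.\ normal) once its local rings of depth $0$ (resp.\ at most $1$) are so. The condition $R_m$ only involves local rings of dimension, and hence of depth, at most $m$. Now apply Theorem \ref{t-etale}(3).
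\end{proof}

The same base change provides arbitrarily many members in general position.

\begin{thm}\label{t-several}
Let $r\geq\max\{d(\varphi),1\}$ and $m\geq1$. There are hyperplanes $H^i=\{F^i=0\}$ $(1\leq i\leq m)$ over $\Z(r)$ such that, for every non-empty $J\subset\{1,\dots,m\}$, the morphism $\bigcap_{i\in J}\cX_{F^i}\to X$ is smooth of relative dimension $r-|J|$ at every point of $\bigcap_{i\in J}X_{H^i}$. In particular, $\bigcap_{i\in J}X_{H^i}$ inherits from $X$ every property satisfying (I)--(IV).
\end{thm}

\begin{proof}
Use $m(n+1)$ polynomials from Lemma \ref{l-trinomial} as the coefficients of linear forms $G^1(t),\dots,G^m(t)$, and set $F^i:=\sum_jG^i(t_j)$. The forms $F^i$ and $t_j\,\partial F^i/\partial t_j=\dot G^i(t_j)$ are $D$-generic. Let $\Gamma\subset\A_\Z^{|J|(r+1)}$ be the product of $\{0\}\subset\A_\Z^{|J|}$ and the scheme of $|J|\times r$ matrices of rank less than $|J|$. Its fibres have codimension $|J|+(r-|J|+1)=r+1$ if $|J|\leq r$, and $|J|\geq r+1$ otherwise. For $D\gg0$, Proposition \ref{p-avoid} shows that the matrix $(\partial F^i/\partial t_j)_{i\in J,\,j}$ has rank $|J|$ at every point of $\bigcap_{i\in J}X_{H^i}$. This gives smoothness, and the last claim follows as in Lemma \ref{l-transfer}.
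\end{proof}

\subsection{Hypersurfaces of the form $uP+Q=0$}

\begin{lem}\label{l-local}
Let $(A,\m)$ be a noetherian local ring and let $P,Q\in A[s]$. Let $\xi$ be a point of $V:=\{uP+Q=0\}\subset\Spec A[s,u]$ lying over $\m$, with image $z\in\Spec A[s]$. Assume that
\begin{enumerate}
\item[(a)] $P(z)=Q(z)=0$, and $uP'+Q'$ does not vanish at $\xi$;
\item[(b)] the homomorphism $A\to A[s]_z/(P,Q)$ is surjective.
\end{enumerate}
Then $V\to\Spec A$ is plain at $\xi$.
\end{lem}

\begin{proof}
By (b), there are $b\in A$ and $\alpha,\beta\in A[s]_z$ with
\[
\sigma:=s-b=\alpha P+\beta Q.
\]
In particular $z=(\m,\sigma)$ and $A[s]_z/(\sigma)=A$. Let $\alpha_0,\beta_0\in A$ be the classes of $\alpha,\beta$. Write $P=P(b)+\sigma P_1$ and $Q=Q(b)+\sigma Q_1$ with $P_1,Q_1\in A[s]$. At $z$, the values of $P_1,Q_1$ are those of $P',Q'$.

Differentiating the displayed equation, we see that $\alpha_0P_1+\beta_0Q_1$ takes the value $1$ at $z$. So $\alpha_0$ or $\beta_0$ is a unit. Setting $\sigma=0$ in the same equation gives $\alpha_0P(b)+\beta_0Q(b)=0$. Hence $(P(b),Q(b))=g\cdot(\beta_0,-\alpha_0)$ for some $g\in A$. By (a), the function $P_1u+Q_1$ is invertible at $\xi$, and we obtain
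\[
uP+Q=(P_1u+Q_1)(\sigma+gv),\qquad v:=\frac{\beta_0u-\alpha_0}{P_1u+Q_1}.
\]
The determinant $\beta_0Q_1+\alpha_0P_1$ of this M\"obius transformation is invertible at $z$. Thus $(\sigma,v)$ identifies a neighbourhood of $\xi$ in $\Spec A[s,u]$ with an open subscheme of $\Spec A[\sigma,v]$. In these coordinates $V$ becomes $\{\sigma+gv=0\}\simeq\Spec A[v]$.
\end{proof}

\begin{prop}\label{p-surface}
Let $(A,\m)$ be a noetherian local ring with infinite residue field $\kappa$. Let $P\in A[s]$ and $Q\in A[t]$ be non-zero modulo $\m$. Let $\xi$ be a point of
\[
V:=\{uP(s)+Q(t)=0\}\subset\Spec A[s,t,u]
\]
lying over $\m$, at which $P$, $uP'$, $Q'$ do not all vanish. Then $V\to\Spec A$ is plain at $\xi$.
\end{prop}

\begin{proof}
If $P(\xi)\neq0$, then we solve the equation for $u$. So assume that $P$, and hence $Q$, vanishes at $\xi$.

We first arrange that the leading coefficient of $P$ is a unit. Choose $\gamma\in A$ with $P(\gamma)\in A^\times$, and set $m:=\deg P$. The function $s-\gamma$ is invertible at $\xi$, so we may use $\tilde s:=1/(s-\gamma)$ and $\tilde u:=u(s-\gamma)^m$ as coordinates in place of $s$ and $u$. Then $uP(s)=\tilde u\tilde P(\tilde s)$, where $\tilde P(\tilde s):=\tilde s^mP(\gamma+1/\tilde s)$ has leading coefficient $P(\gamma)$. The hypothesis on $\xi$ says that the differential of the equation does not vanish at $\xi$, so it is preserved.

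Since $\kappa$ is infinite, we can choose $c\in A$ such that
\begin{enumerate}
\item[(i)] $uP'(s)-cQ'(t)$ does not vanish at $\xi$, and
\item[(ii)] $w:=t+cs$ is injective on the finite set $\{P(s)=Q(t)=0\}\subset\overline\kappa^{\,2}$.
\end{enumerate}
Let $(A',\m')$ be the local ring of $A[w]$ at the image of $\xi$. Its residue field is algebraic over $\kappa$. We check the hypotheses of Lemma \ref{l-local} for $P(s)$ and $\tilde Q(s):=Q(w-cs)$ in $A'[s]$.

Condition (a) holds by (i). By (ii), the reductions of $P$ and $\tilde Q$ modulo $\m'$ have exactly one common root in $\overline\kappa$. By (i), it is a simple root of one of them. So their greatest common divisor has degree one, and $C:=A'[s]/(P,\tilde Q)$ satisfies $C/\m'C=A'/\m'$. As the leading coefficient of $P$ is a unit, $C$ is finite over $A'$. By Nakayama's lemma, $A'\to C$ is surjective. In particular $C$ is local, and (b) holds.

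Therefore $\MO_{V,\xi}$ is a localisation of a polynomial ring over $A'$, and hence over $A$.
\end{proof}

\subsection{Arbitrary properties}

\begin{thm}\label{t-main}
Let $r\geq3$, and let $B$ and $D_0$ be as in Proposition \ref{p-smooth} for $F=F_D$. Then $\cX_{F_D}\to X$ is plain at every point of $X_{H_D}\setminus X_B$. Consequently, the hyperplanes $H_D$ and the integer $D_0$ satisfy all the assertions of Theorem \ref{intro-main}.
\end{thm}

\begin{proof}
Let $\xi\in X_{H_D}\setminus X_B$, with image $x\in X$. We trivialise $\varphi^*\MO(1)$ near $x$. If $G(t_1)$ does not vanish at $\xi$, then we solve $F_D=0$ for $t_r$. Assume that it vanishes. Then $\dot G(t_j)$ is non-zero at $\xi$ for some $1\leq j\leq r-1$. Since $F_D$ is symmetric in $t_2,\dots,t_{r-1}$, we may assume that $j\in\{1,2\}$.

In $\kappa(\xi)$, the element $t_1$ is a root of $G_x\neq0$, so it is algebraic over $\kappa(x)$. It is neither zero nor a root of unity, because $t_1(t_1^m-1)\in R(r)^\times$ for all $m\geq1$. Hence $\kappa(x)$ is infinite.

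Let $A$ be the local ring of $X\times_R\Spec R[t_3,\dots,t_{r-1}]$ at the image of $\xi$; for $r=3$ this is $\MO_{X,x}$. We apply Proposition \ref{p-surface} with
\[
(s,t,u)=(t_1,t_2,t_r),\qquad P=G(t_1),\qquad Q=G(t_2)+\sum_{j=3}^{r-1}G(t_j).
\]
The polynomials $P$ and $Q$ are non-zero modulo the maximal ideal by Notation \ref{n-G}(2), and $uP'$ or $Q'$ is non-zero at $\xi$. So $\cX_{F_D}$ is plain at $\xi$ over $X\times_R\Spec R[t_3,\dots,t_{r-1}]$, and hence over $X$.

The last assertion follows from Lemma \ref{l-transfer} and Proposition \ref{p-smooth}.
\end{proof}

\begin{rem}
The same proof applies to any property of pairs $(X,\Delta)$ that obeys the analogues of (I)--(III), the boundary being pulled back. Note also that the fibres of the flat morphism $\cX_{F_D}\to X$ are geometrically integral, since $F_D$ is linear in $t_r$ with coprime coefficients. So if $X$ is integral, then every $X_{H_D}$ is integral or empty.
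\end{rem}

\begin{prop}\label{p-small}
If $d:=d(\varphi)\leq1$, then there is a hyperplane $H$ over $\Z(d+1)$ such that $X_H$ inherits from $X$ every property satisfying (I)--(III).
\end{prop}

\begin{proof}
Take $D\gg0$. If $d=0$, then $F=G(t_1)$ gives $X_H=\emptyset$ by Proposition \ref{p-avoid}. If $d=1$, take $F=t_2\dot G(t_1)+G(t_1)$. By Proposition \ref{p-avoid}, the forms $G(t_1)$ and $\dot G(t_1)$ have no common zero on $X_{R(2)}$. Thus $\dot G(t_1)$ is invertible on $X_H$, and we can solve for $t_2$. Now apply Lemma \ref{l-transfer}.
\end{proof}

\section{Bertini theorems over fields}\label{s-field}

\subsection{Density}

\begin{thm}\label{t-dense}
Over any field $k$, a proper closed subset of $(\P^n_{k(r)})^*$ contains only finitely many terms of each of the sequences $(H_D)$ and $(H'_D)$.
\end{thm}

\begin{proof}
Let $\Phi\in k[t_1,\dots,t_r][y_0,\dots,y_n]$ be non-zero, homogeneous in $y$, and of total degree $e$. Substitute $y_i=t_ry_{i1}+y_{i2}+\dots+y_{i,r-1}$. The result is a non-zero polynomial of degree at most $2e$ in the $t_j$ and the $y_{ij}$. The family consisting of the $t_j$ and the $g_i(t_j)$ is $D$-independent. Hence $\Phi$ does not vanish at $H_D$ for $D\geq2e$. For $H'_D$, substitute $y_i=\sum_jy_{ij}$ instead.
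\end{proof}

\subsection{Surfaces over finite fields}

With only two variables, there is no room for the projection $w=t+cs$ used in Proposition \ref{p-surface}. We verify condition (b) of Lemma \ref{l-local} in another way.

\begin{prop}\label{p-two}
Let $k$ be a finite field and assume that $d(\varphi)=2$. Then there is a hyperplane $H=\{F=0\}$ over $k(t,u)$ such that $\cX_F\to X$ is plain at every point of $X_H$.
\end{prop}

\begin{proof}
Plainness is stable under base change, so we may assume that $X=Y$.

\setcounter{step}{0}
\begin{step}
Choice of $F$.
\end{step}

Fix $D$ so large that $G(\alpha),G(\beta),\dot G(\beta)$ have no common zero on $X_{k(\alpha,\beta)}$ (Proposition \ref{p-avoid}). Set
\[
T:=\{G(\alpha)=G(\beta)=0\}\subset X\times\Spec k[\alpha,\beta].
\]
There is a non-zero $\Phi_0\in k[\alpha,\beta]$ such that $\dot G(\beta)$ has no zero on $T$ over $\{\Phi_0\neq0\}$. Over this open set $T$ is projective and affine, hence finite. Let $\delta\geq1$ bound the lengths of its fibres there. Set $e:=\delta\cdot m!$, where $m$ is the degree of $G(t)$ in $t$.

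The scheme $T':=\{G(\alpha)=G(\beta)=G(\alpha')=G(\beta')=0\}\subset X\times\mathbb G_m^4$ is quasi-finite over $X$, so it has dimension at most two. Let $\mu$ be one of the finitely many functions
\begin{equation}\label{e-list}
\alpha'^{\,i}\alpha^j\quad(|i|,|j|\leq e),\qquad\beta'\beta,\qquad\beta'/\beta .
\end{equation}
Then there is a non-zero $\Phi_\mu\in k[\alpha,\beta,y]$ such that $\Phi_\mu(\alpha,\beta,\mu)$ vanishes at all points of $T'$. Let $\lambda\geq1$ bound the degrees of $\Phi_0$ and of all the $\Phi_\mu$. Choose $\nu$ with $2^\nu>2e^2\lambda$, and set
\[
N:=6^\nu,\quad M:=(\lambda+1)N,\quad a:=t^N,\quad b:=t^M(1+t),\quad F:=uG(a)+G(b).
\]
The monomials $a^ib^j$ with $i+j\leq\lambda$ have distinct orders at $t=0$. Therefore:
\begin{equation}\label{e-order}
\text{if }0\neq\Psi\in\overline k[\alpha,\beta]\text{ and }\deg\Psi\leq\lambda,\text{ then }\Psi(a,b)\neq0\text{ and }N\mid\operatorname{ord}_t\Psi(a,b).
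\end{equation}
In particular $\Phi_0(a,b)\neq0$. Hence $Z:=\{G(a)=G(b)=0\}\subset X_{k(t)}$ is finite of length at most $\delta$ over $k(t)$, and $\dot G(b)$ has no zero on $Z$.

\begin{step}
It suffices to show that $t\in\kappa(x)$ for every $z\in Z$ with image $x\in X$.
\end{step}

Let $\xi\in X_H$. If $G(a)$ does not vanish at $\xi$, then we solve for $u$. Otherwise $\xi$ lies over some $z\in Z$, and $u$ is transcendental over $\kappa(z)$. We apply Lemma \ref{l-local} to $A=\MO_{X,x}$, $P=G(a)$, and $Q=G(b)$. Since $db/dt=Mt^{M-1}+(M+1)t^M\neq0$, the derivative $dQ/dt$ does not vanish at $z$. This proves (a). It also shows that $t$ is separable over $\kappa(x)$ and that $\MO_{Z,z}/\m_x\MO_{Z,z}=\kappa(x)(t)$. The ring $\MO_{Z,z}=A[t]_z/(P,Q)$ is artinian, so $\m_x\MO_{Z,z}$ is nilpotent. Hence (b) holds as soon as $t\in\kappa(x)$.

\begin{step}
We have $t\in\kappa(x)$.
\end{step}

Let $E$ be the splitting field of $G_x$ over $\kappa(x)$ in an algebraic closure of $\kappa(z)$. It contains $a$ and $b$, and hence $t=b/a^{\lambda+1}-1$. We have $[E:k(t)]\leq e$. As $t$ is separable over $\kappa(x)$, it is enough to prove $s=t$ whenever $s$ is the image of $t$ under a $\kappa(x)$-automorphism of $E$. The values
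\[
\alpha=a,\qquad\beta=b,\qquad\alpha'=s^N,\qquad\beta'=s^M(1+s)
\]
define an $E$-point of $T'$ over $x$. We have $[E:k(s)]=[E:k(t)]$. So $s$ and $t$ have the same degree, at most $e$, as elements of the function field $\overline E:=E\overline k$ over $\overline k$. Fix a normalised discrete valuation $w$ of $\overline E$ with $w(t)>0$. Then $w(t)\leq e$ and $|w(s)|\leq e$.

Let $\mu\in E$ be the value of one of the functions (\ref{e-list}), and let $c\in\overline k$ with $\mu\neq c$. We claim that
\begin{equation}\label{e-gap}
w(\mu-c)=0\qquad\text{or}\qquad|w(\mu-c)|\geq N/\lambda>2e^23^\nu .
\end{equation}
Indeed, write $\Phi_\mu(\alpha,\beta,c+y)=\sum_i\Psi_i(\alpha,\beta)y^i$. By (\ref{e-order}), the vanishing sum $\sum_i\Psi_i(a,b)(\mu-c)^i$ has non-zero terms. Two of them have the same valuation. So (\ref{e-order}) gives $(i-j)w(\mu-c)\in N\Z$ with $0<|i-j|\leq\lambda$, which proves the claim.

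The function $h:=s^{w(t)}t^{-w(s)}$ has degree at most $2e^2$ and satisfies $w(h)=0$. Let $c\in\overline k^\times$ be its residue. Let $q\leq3^\nu$ be the largest power of the characteristic that divides $N$. If $h\neq c$, then
\[
0<w(h^N-c^N)=q\,w(h-c)\leq2e^23^\nu .
\]
This contradicts (\ref{e-gap}) for $\mu=h^N=\alpha'^{\,w(t)}\alpha^{-w(s)}$. Thus $h$ is constant. Comparing degrees gives $w(s)=\pm w(t)$, and hence $s=\zeta t^{\pm1}$ with $\zeta\in\overline k^\times$.

If $s=\zeta/t$, then $\beta'\beta=\zeta^M(1+\zeta/t)(1+t)$ has valuation $-w(t)$. If $s=\zeta t$ with $\zeta\neq1$, then $\beta'/\beta-\zeta^M=\zeta^M(\zeta-1)t/(1+t)$ has valuation $w(t)$. Both contradict (\ref{e-gap}). Therefore $s=t$.
\end{proof}

\begin{thm}\label{t-field}
Let $R=k$ be a field and set $d:=d(\varphi)$. Assume that $k$ is infinite or $d\geq2$. Then there is a hyperplane $H$ over $k(d)$ such that $X_H$ inherits from $X$ every property satisfying (I)--(III).
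\end{thm}

\begin{proof}
For $d\geq3$ use Theorem \ref{t-main}. For $d=2$ and $k$ finite, use Proposition \ref{p-two} and Lemma \ref{l-transfer}. If $k$ is infinite, choose linear forms $\ell_0,\dots,\ell_d$ over $k$ with no common zero on $Y$, and set $F:=\ell_0+t_1\ell_1+\dots+t_d\ell_d$. At each point of $X_H$, some $\ell_j$ with $j\geq1$ is invertible, and we can solve for $t_j$.
\end{proof}

Together with Proposition \ref{p-small}, this proves the positive assertions of Theorem \ref{intro-field}(2).

\section{Optimality}\label{s-optimal}

\subsection{Hyperplanes depending on $X$}

For smoothness of the projection, $d(\varphi)$ variables are necessary in every proper example.

\begin{prop}\label{p-necessary}
Assume that $X$ is proper over $R$. Let $H=\{F=0\}$ be a hyperplane over $R(r)$ such that $X_H$ is an effective Cartier divisor on $X_{R(r)}$. If $r<d(\varphi)$, then $\cX_F\to X$ fails to be smooth at some point of $X_H$.
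\end{prop}

\begin{proof}
Some closed fibre of $Y$ has dimension at least $r+1$, and $X\to Y$ is surjective. So the $r+1$ linear forms $F,\partial F/\partial t_1,\dots,\partial F/\partial t_r$ have a common zero $\xi\in X_H$. If $\cX_F\to X$ were smooth at $\xi$, then its relative dimension there would be $r$. The closed immersion $\cX_F\to X\times_R\A^r_R$ would then be an isomorphism near $\xi$, contrary to the hypothesis on $X_H$.
\end{proof}

The next two propositions prove Theorem \ref{intro-optimal}(1). Part (1) of the first is a special case of Schr\"oer's description of the singular locus of $p$-Fermat hypersurfaces \cite[Theorem 3.3]{Sch10}. For a related example in mixed characteristic with $r=0$, see \cite[Proposition 4.25]{Tan24}.

\begin{prop}\label{p-Frobenius}
Let $0\leq r<d$ and let $\varphi$ be given by $[x_0^p:\dots:x_d^p]$.
\begin{enumerate}
\item Let $R=k$ be a perfect field of characteristic $p$, and let $X=\P^d_k$. Then $X_H$ is not $R_r$ for any hyperplane $H\subset\P^d_{k(r)}$.
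\item Let $R$ be a discrete valuation ring with uniformiser $\pi$ and perfect residue field of characteristic $p$, and let $X=\P^d_{R[y]/(y^2-\pi)}$. Then $X$ is regular, but $X_H$ is not regular for any hyperplane $H\subset\P^d_{R(r)}$.
\end{enumerate}
\end{prop}

\begin{proof}
In (1), the linear subspace $B=\{F=\partial F/\partial t_j=0\text{ for all }j\}$ is non-empty and has codimension at most $r$ in $H$. The equation of $\cX_F$ is $\sum a_i(t)x_i^p$, and all its partial derivatives vanish along $X_B$. As $k$ is perfect, a local equation lies in the square of the maximal ideal at each point of $X_B$. Thus $X_H$ is not regular along $X_B$.

For (2), apply this over the residue field. We obtain a local ring $(O,\n)$ of $\P^d_{R(r)}$, at a point of the closed fibre, in which the local equation $f$ of $\sum a_ix_i^p$ lies in $\n^2+\pi O$. The ring $O[y]/(y^2-\pi)$ is a local ring of the regular scheme $X_{R(r)}$. In it, $f$ is a non-zero element of the square of the maximal ideal.
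\end{proof}

\begin{prop}\label{p-abelian}
Let $X$ be an abelian variety of dimension $d$ over $\Q$, and let $\varphi:X\to\P^d_\Q$ be finite. Let (P) be the property that every local ring is isomorphic to a local ring of $X\times\A^m$ for some $m$. Then (P) satisfies (I)--(III), and $X_H$ is not (P) for any hyperplane $H$ over $\Q(r)$ with $r<d$.
\end{prop}

\begin{proof}
Conditions (I)--(III) are clear. Suppose that $X_H$ is (P). All ring isomorphisms involved are $\Q$-linear. Recall that a rational map from $W\times\A^m$ to $X$, for a variety $W$, factors through $W$.

If $H$ is defined over $\Q$, then $X_H=\Delta\times_\Q\Q(r)$ for a non-empty divisor $\Delta\subset X$. For a component $\Delta_0$ of $\Delta$, property (P) yields a dominant rational map $\Delta_0\times\A^r\dashrightarrow X$. This is impossible because $\dim\Delta_0<d$.

Otherwise $H\to\P^d_\Q$ is dominant. Since $\varphi$ is flat, every component of $X_H$ dominates $X$. Let $\xi\in X_H$, and identify $\MO_{X_H,\xi}$ with a local ring of $X\times\A^m$. The projection to $X$ becomes a dominant rational map $X\times\A^m\dashrightarrow X$. This is the first projection followed by an isogeny and a translation, so it is a smooth morphism. Hence $\cX_F\to X$ is smooth at every point of $X_H$, contradicting Proposition \ref{p-necessary}.
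\end{proof}

\subsection{Curves over finite fields}

For a field $K$, let $(\mathrm P_K)$ be the following property: the residue field at each generic point is isomorphic to $K(u_1,\dots,u_m)$ for some $m\geq0$, where the $u_i$ are variables. It satisfies (I)--(III).

\begin{prop}\label{p-finite}
Let $k$ be a finite field. Let $X\subset\P^2_k$ be a smooth curve of degree $m\geq4$ that contains $\P^2(k)$; such curves exist by \cite[Theorem 1.2]{Poo04}. Let $K$ be its function field. Then $X_H$ is not $(\mathrm P_K)$ for any hyperplane $H$ over $k(t)$.
\end{prop}

\begin{proof}
Suppose that $X_H$ is $(\mathrm P_K)$, and write $F=\sum a_ix_i$ with coprime $a_i\in k[t]$. The scheme $X_H$ has length $m$ over $k(t)$. Each of its residue fields $E$ is isomorphic to $K$. So $E$ has constant field $k$, and it has the same genus and gonality as $X$. The canonical system $|\MO_X(m-3)|$ separates subschemes of length $m-2$, so the gonality is at least $m-1$. Hence $[E:k(t)]\geq m-1>m/2$, and therefore $X_H=\Spec E$.

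Since $E$ has positive genus, this point lies over the generic point of $X$. Thus $E=K(t)$ is a finite extension of $K$ of the same genus, which is at least three. By the Hurwitz formula it is purely inseparable.

The polynomial $F\in K[t]$ has no root in $\overline k$, because the $a_i$ are coprime and $X_{\overline k}$ lies on no line. It follows that $K[t]/(F)=E$. Hence $F=\ell_1t^q+\ell_0$, where $q\geq1$ is a power of the characteristic and $\ell_0,\ell_1$ are linear forms over $k$. These forms have a common zero in $\P^2(k)\subset X$. It gives a point of $X_H$ over a closed point of $X$, which is a contradiction.
\end{proof}

\subsection{Hyperplanes independent of $X$}

In this subsection we fix $d\geq1$ and a hyperplane $H\subset\P^n_{k(r)}$. It is defined by $F=\sum a_ix_i$ with $a=(a_0,\dots,a_n)\in k[t_1,\dots,t_r]^{n+1}$. We set $\partial_j:=\partial/\partial t_j$.

\begin{lem}\label{l-tangent}
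Assume that $X_H$ is regular for every smooth variety $X$ of dimension at most $d$ and every $\varphi:X\to\P^n_k$.
\begin{enumerate}
\item The polynomials $a_0,\dots,a_n$ are linearly independent over $k$.
\item Let $L$ be the function field of a smooth variety of dimension at most $d$. Let $\Omega$ be an extension field of $k$ containing $L$ and $k(r)$, such that $L(t_1,\dots,t_r)\subset\Omega$ is separable over $L$. Then no non-zero $v\in L^{n+1}$ satisfies $v\cdot a=v\cdot\partial_1a=\dots=v\cdot\partial_ra=0$ in $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $v_0\cdot a=0$ with $0\neq v_0\in k^{n+1}$, and choose $v_1\in k^{n+1}$ with $v_1\cdot a\neq0$. For $\varphi:\A^1\to\P^n$, $s\mapsto[v_0+s^2v_1]$, we get $X_H=\{s^2=0\}$, which is not regular. This proves (1).

A vector $v$ as in (2) defines a morphism $\varphi:X\to\P^n_k$ from a smooth model $X$ of $L$. The point $\xi\in\A^r_L$ given by $(t_1,\dots,t_r)\in\Omega^r$ belongs to $X_H$, and $\MO_{X_H,\xi}=\MO_{\A^r_L,\xi}/(v\cdot a)$. By (1), the polynomial $v\cdot a$ over $L$ is non-zero. Its differential vanishes at $\xi$, and $\kappa(\xi)$ is separable over $L$. So $v\cdot a\in\m_\xi^2$, and $X_H$ is not regular.
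\end{proof}

We shall use the theorem of Angehrn and Siu \cite{AS95} in the form given in \cite[Theorem 5.8]{Kol97}. Let $W$ be a smooth complex projective variety of dimension $r$, let $\mathcal L$ be a nef and big divisor on $W$, and let $w\in W$. If $\mathcal L^{\dim Z}\cdot Z>\binom{r+1}{2}^{\dim Z}$ for every positive-dimensional subvariety $Z$ through $w$, then $K_W+\mathcal L$ has a section that does not vanish at $w$.

\begin{thm}\label{t-universal}
In the following statements, $X$ runs over the smooth varieties of dimension at most $d$, and $\varphi$ over all morphisms $X\to\P^n_k$.
\begin{enumerate}
\item If $X_H$ is always regular, then $r\geq\min\{n,d+1\}$.
\item Let $k=\C$, set $c:=\binom{d+2}{2}^{d+1}$, and assume $n\geq(c+1)(d+1)$. If $X_H$ always inherits every property satisfying (I)--(III), then $r\geq d+2$.
\end{enumerate}
\end{thm}

\begin{proof}
If $r\leq d$ and $r<n$, then $a,\partial_1a,\dots,\partial_ra$ do not span $k(r)^{n+1}$. This contradicts Lemma \ref{l-tangent}(2) with $L=\Omega=k(r)$, and proves (1).

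For (2), suppose that $r\leq d+1$. Adjoining further variables preserves the hypothesis, so we may assume $r=d+1\geq2$. Let $\Sigma\subset(\P^n)^*$ be the closure of the image of the rational map $a:\A^r\dashrightarrow(\P^n)^*$.

\setcounter{step}{0}
\begin{step}
There is no field $\Omega\supset\C(r)$ with a finitely generated subextension $\C\subset L\subset\Omega$ of transcendence degree at most $d$ such that $a$ lies in the $\Omega$-span of some $v_0,\dots,v_c\in L^{n+1}$. In particular, $\dim\Sigma=r$.
\end{step}

Suppose that such data exist, and extend each $\partial_j$ to a derivation of $\Omega$. Its restriction to $L$ is an $\Omega$-linear combination of a basis $\delta_1,\delta_2,\dots$ of $\operatorname{Der}_\C(L)$. So $a$ and all the $\partial_ja$ lie in the $\Omega$-span of the vectors $v_i$ and $\delta_lv_i$ of $L^{n+1}$. There are at most $(c+1)(d+1)\leq n$ of these. Hence some non-zero $v\in L^{n+1}$ is orthogonal to all of them, contrary to Lemma \ref{l-tangent}(2). If $\dim\Sigma\leq d$, then we could take $L$ to be the function field of $\Sigma$ and $v_0=a/a_0$.

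\medskip

Choose a smooth projective model $W$ of $\C(r)$ on which $a$ becomes a morphism $\rho:W\to\Sigma$. The pullback $\mathcal L$ of the hyperplane class is base point free and big.

\begin{step}
We have $H^0(W,K_W+\mathcal L)=0$.
\end{step}

Suppose not. By the classical Bertini theorems and adjunction, a general point of $\P^n$ gives a smooth irreducible member $S\in|\mathcal L|$ with $H^0(S,K_S)\neq0$. Take a general line $\ell\subset\P^n$. It corresponds to a pencil $f\in\C(r)$ whose general members are of this kind. Let $\varphi:X\to\ell$ be a finite morphism from an elliptic curve with function field $K$. Then $X_H=\Spec E$ with $E=K\otimes_{\C(f)}\C(r)$. This is the function field of a projective variety $W'\to X$ whose general fibres are birational to such members $S$.

By hypothesis $X_H$ is $(\mathrm P_K)$, so $E\simeq K(u_1,\dots,u_m)$. This isomorphism maps $\C$ onto $\C$, since in both fields $\C$ consists of the elements having roots of all orders. Hence $m=r-1\geq1$, and $W'$ is ruled. Rational curves are contracted by $W'\to X$, so the general fibre is uniruled. This contradicts $H^0(S,K_S)\neq0$.

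\begin{step}
Conclusion.
\end{step}

By Step 2 and the theorem of Angehrn and Siu, every point of $W$ lies on a positive-dimensional subvariety $Z$ with $\mathcal L^{\dim Z}\cdot Z\leq c$. If $\rho$ is quasi-finite at that point, then $\rho(Z)$ has positive dimension and degree at most $c$. Cutting by hyperplanes, we see that a general point of $\Sigma$ lies on an irreducible curve in $\Sigma$ of degree at most $c$. Such a curve is contained in a $c$-plane.

Let $\mathbb G$ be the Grassmannian of $c$-planes in $(\P^n)^*$, and set
\[
I:=\{(\Pi,y)\in\mathbb G\times\Sigma\mid y\in\Pi\text{ and }\dim_y(\Pi\cap\Sigma)\geq1\}.
\]
This set is closed, it surjects onto $\Sigma$, and the fibres of $I\to\mathbb G$ have no isolated points. Let $T\subset\mathbb G$ be an irreducible closed subset of minimal dimension such that $I_T:=I\cap(T\times\Sigma)$ surjects onto $\Sigma$. Let $I_0$ be a component of $I_T$ that surjects onto $\Sigma$. By minimality, $I_0$ surjects onto $T$. A general point of $I_0$ lies on no other component of $I_T$, so $\dim I_0\geq\dim T+1$.

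If $\dim T\geq r$, then every fibre of $I_0\to\Sigma$ is a positive-dimensional closed subset of $T$. All these fibres meet a fixed hyperplane section of $T$, and one component of that section contradicts the minimality of $T$. Thus $\dim T\leq d$.

Let $L$ be the function field of $T$. Let $\Omega$ be a compositum of $\C(r)$ and the function field of $I_0$ over the function field of $\Sigma$. The generic $c$-plane of the family $T$ is defined over $L$ and contains the $\Omega$-point $a$. This contradicts Step 1.
\end{proof}

\begin{thebibliography}{BHSV08}

\bibitem[AS95]{AS95}
U. Angehrn and Y.-T. Siu, \emph{Effective freeness and point separation for adjoint bundles}, Invent. Math. \textbf{122} (1995), 291--308.

\bibitem[BB14]{BB14}
F. Bogomolov and C. B\"ohning, \emph{On uniformly rational varieties}, Amer. Math. Soc. Transl. Ser. 2, vol. 234, 2014, 33--48; arXiv:1307.0102.

\bibitem[BHSV08]{BHSV08}
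G. Bodn\'ar, H. Hauser, J. Schicho, and O. Villamayor, \emph{Plain varieties}, Bull. Lond. Math. Soc. \textbf{40} (2008), 965--971.

\bibitem[CGM86]{CGM86}
C. Cumino, S. Greco, and M. Manaresi, \emph{An axiomatic approach to the second theorem of Bertini}, J. Algebra \textbf{98} (1986), 171--182.

\bibitem[GK19]{GK19}
M. Ghosh and A. Krishna, \emph{Bertini theorems revisited}, arXiv:1912.09076.

\bibitem[Gro89]{Gro89}
M. Gromov, \emph{Oka's principle for holomorphic sections of elliptic bundles}, J. Amer. Math. Soc. \textbf{2} (1989), 851--897.

\bibitem[Kol97]{Kol97}
J. Koll\'ar, \emph{Singularities of pairs}, Algebraic geometry, Santa Cruz 1995, Proc. Sympos. Pure Math., vol. 62, Part 1, Amer. Math. Soc., 1997, 221--287.

\bibitem[Lee26]{Lee26}
D.-W. Lee, \emph{Semiample perturbations over arbitrary fields}, arXiv:2610.07908.

\bibitem[Mat89]{Mat89}
H. Matsumura, \emph{Commutative ring theory}, Cambridge Studies in Advanced Mathematics, vol. 8, Cambridge University Press, 1989.

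\bibitem[Nag62]{Nag62}
M. Nagata, \emph{Local rings}, Interscience, New York, 1962.

\bibitem[Poo04]{Poo04}
B. Poonen, \emph{Bertini theorems over finite fields}, Ann. of Math. (2) \textbf{160} (2004), 1099--1127.

\bibitem[PS26]{PS26}
T. Polstra and A. Simpson, \emph{Bertini's theorem for $F$-rationality is false}, arXiv:2609.18921.

\bibitem[Sch10]{Sch10}
S. Schr\"oer, \emph{On fibrations whose geometric fibers are nonreduced}, Nagoya Math. J. \textbf{200} (2010), 35--57.

\bibitem[Tan24]{Tan24}
H. Tanaka, \emph{Bertini theorems admitting base changes}, J. Algebra \textbf{644} (2024), 64--125. Statement numbers refer to arXiv:2208.00254.

\end{thebibliography}

\end{document}
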